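\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}

\title{Graphs with four Laplacian eigenvalues and many valencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A connected graph with three distinct Laplacian eigenvalues has at most two distinct valencies. We show that with four Laplacian eigenvalues there is no bound at all: for every $t\geq 2$ and every odd prime power $q\geq 2t-1$, we construct such a graph on $q^2+1$ vertices with exactly $t$ valencies. This settles the Laplacian version of a question of Van Dam, Koolen, and Xia. We also prove that a connected graph with $n$ vertices and a fixed number of Laplacian eigenvalues has $O(\sqrt n)$ valencies, so that the construction is best possible up to a constant factor. For the signless Laplacian and the normalized Laplacian, we obtain arbitrarily many valencies with five eigenvalues.
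\end{abstract}

\maketitle

\section{Introduction}

De Caen asked whether a connected graph with three distinct adjacency eigenvalues has at most three distinct valencies, see \cite[Problem 9]{Dom}. Van Dam, Koolen, and Xia \cite{DKX} raised the broader question whether the number of valencies of a connected graph is bounded by a function of its number of eigenvalues, both for the adjacency matrix and for other matrices of the graph. For the adjacency matrix the answer is negative: Mohar observed this for seven eigenvalues (see \cite{DKX}), and in \cite{DKX} this number was reduced to four.

For the Laplacian matrix, the known results are on the positive side. Van Dam and Haemers \cite{DH} showed that three Laplacian eigenvalues allow at most two valencies. Mohammadian and Tayfeh-Rezaie \cite{MT} took up the case of four Laplacian eigenvalues, and characterized the graphs that are bipartite or have exactly one multiple eigenvalue. To our knowledge, it has remained open, for every $k\geq 4$, whether $k$ Laplacian eigenvalues bound the number of valencies. We prove that they do not, already for four eigenvalues of which two are simple. Moreover, for every fixed $k\geq4$ the largest possible number of valencies on at most $n$ vertices turns out to be of order $\sqrt n$.

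Section \ref{sec:prelim} collects the facts that we need, and Section \ref{sec:example} shows the mechanism in a graph on $26$ vertices. Section \ref{sec:tool} turns this into a general method, Theorem \ref{thm:tool}. We apply it in Section \ref{sec:constructions} to lines that miss a parabola, which gives the main result, Theorem \ref{thm:main}. The matching upper bound is in Section \ref{sec:bound}. We end in Section \ref{sec:other} with the signless and the normalized Laplacian.

\section{Preliminaries}\label{sec:prelim}

\subsection{Laplacian eigenvalues}
All graphs are finite and simple. When we count eigenvalues or valencies, we count distinct ones, and in a spectrum we write multiplicities as superscripts. By $I$, $J$, and $\one$ we denote an identity matrix, an all-ones matrix, and an all-ones vector.

Let $\Gamma$ be a graph with adjacency matrix $A$, and let $D$ be the diagonal matrix of its valencies. The {\em Laplacian} of $\Gamma$ is $L=D-A$. It is positive semidefinite, $L\one=0$, and $\Gamma$ is connected if and only if $0$ is a simple eigenvalue of $L$. The {\em signless Laplacian} is $Q=D+A$. If there are no isolated vertices, then the {\em normalized Laplacian} is $I-D^{-1/2}AD^{-1/2}$, which is similar to $I-D^{-1}A$. These facts can be found in \cite{BH}.

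\begin{prop}\cite{DH}\label{prop:three}
A connected graph with at most three Laplacian eigenvalues has at most two valencies.
\end{prop}

\subsection{Sets that meet once}
Let $\CC$ be a family of $m\geq1$ subsets of a set $V$ of size $n$, and let $Y$ be its $n\times m$ incidence matrix. Throughout the paper we write
$$s=Y\one \qquad\text{and}\qquad G=YY^{\top}.$$
Thus $s_x$ is the number of members of $\CC$ that contain $x$, and $G_{xy}$ is the number of members that contain both $x$ and $y$.

\begin{lem}\label{lem:sets}
Suppose that all members of $\CC$ have size $\kappa+1$, where $\kappa\geq1$, and that any two of them have exactly one element in common. Then
\begin{enumerate}[(i)]
\item $G_{xx}=s_x$, and $G_{xy}\in\{0,1\}$ for $x\neq y$;
\item $\one^{\top}s=m(\kappa+1)$, $G\one=(\kappa+1)s$, and $Gs=(\kappa+m)s$;
\item the restriction of $G$ to $s^{\perp}$ has spectrum $\{\kappa^{m-1},0^{n-m}\}$.
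\end{enumerate}
\end{lem}

\begin{proof}
Two members cannot share two elements, which gives (i). We have $Y^{\top}\one=(\kappa+1)\one$ and $Y^{\top}Y=\kappa I+J$, and (ii) follows. The matrix $Y^{\top}Y$ has spectrum $\{(\kappa+m)^1,\kappa^{m-1}\}$, and it has the same nonzero eigenvalues as $G$. Since $s$ is an eigenvector of $G$ for $\kappa+m$, we obtain (iii).
\end{proof}

\subsection{The quadratic character}
For an odd prime power $q$, let $\eta$ be the quadratic character of $GF(q)$, with $\eta(0)=0$. We need one standard character sum.

\begin{lem}\label{lem:char}
If $c\in GF(q)$ is nonzero, then $\sum_{x\in GF(q)}\eta(x^2-c)=-1$.
\end{lem}

\begin{proof}
The number of pairs $(x,z)$ with $z^2=x^2-c$ equals $q+\sum_x\eta(x^2-c)$. Writing the equation as $(x-z)(x+z)=c$ shows that this number is $q-1$.
\end{proof}

\section{A graph on 26 vertices}\label{sec:example}

Start with the complete bipartite graph $K_{h,h}$, where $h\geq9$. Choose three sets of six vertices, each with three vertices in either color class, such that the three pairwise intersections are three different single vertices. (One may take these three vertices in the same class.) Each set induces a $K_{3,3}$, and we replace this by its complement, two disjoint triangles. The three replacements involve different pairs of vertices, so they do not interfere.

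For each of the sets that it lies in, a vertex loses three neighbors and gains two. The new graph therefore has valencies $h-2$, $h-1$, and $h$. The computation in the next section shows that its Laplacian eigenvalues are $0$, $h$, $h-5$, and the two numbers $h-\xi$, where
$$\xi^2+(h-8)\xi+54-8h=0.$$
In general these are five different numbers. But $h$ is still at our disposal, and $\xi=5$ is a root precisely when $h=13$. In this way we obtain a graph on $26$ vertices with three valencies and Laplacian spectrum
$$\{0^1,8^3,13^{21},23^1\}.$$

It will turn out that the right value of $h$ depends only on the size of the sets. It does not depend on how many sets there are, or on how many of them pass through a given vertex. The latter numbers are what determines the valencies.

\section{Complementing sets in a complete bipartite graph}\label{sec:tool}

Let $V$ be a set of size $n$ that is partitioned into $V_+$ and $V_-$. Let $f$ be the vector that is $1$ on $V_+$ and $-1$ on $V_-$, and let $F$ be the diagonal matrix with diagonal $f$. Let $\CC$ be a family as in Lemma \ref{lem:sets}. We define $\Gamma(\CC,f)$ to be the graph that is obtained from the complete bipartite graph with classes $V_+$ and $V_-$ by complementing the induced subgraph on each member of $\CC$. That is, two vertices in the same class are adjacent if they lie in a common member of $\CC$, and two vertices in different classes are adjacent if they do not.

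In other words, $\Gamma(\CC,f)$ arises from the collinearity graph of $\CC$ by Seidel switching \cite{Seidel}. Switching was also used in \cite{DKX}, in regular two-graphs, to produce many valencies with four adjacency eigenvalues. Here we switch a matrix with a nonconstant diagonal, and this diagonal will account for the valencies in the Laplacian.

\begin{lem}\label{lem:switch}
Let $A$ be the adjacency matrix of $\Gamma(\CC,f)$, let $d=A\one$ be its vector of valencies, let $S$ be the diagonal matrix with diagonal $s$, and let $M=G-\frac12J$. Then
$$A+S=\tfrac12J+FMF \qquad\text{and}\qquad d=\tfrac n2\one-s+FMf.$$
\end{lem}

\begin{proof}
The $(x,y)$-entry of $\frac12J+FMF$ is $G_{xy}$ if $f_x=f_y$, and it is $1-G_{xy}$ otherwise. By Lemma \ref{lem:sets}(i), this is the $(x,y)$-entry of $A+S$. The second equation follows by multiplying the first by $\one$.
\end{proof}

We call a subset of $V$ {\em balanced} if it has equally many vertices in $V_+$ and $V_-$. In the following theorem, $q$ need not be a prime power.

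\begin{thm}\label{thm:tool}
Let $q\geq3$ be an odd integer, let $n=q^2+1$, and suppose that $|V_+|=|V_-|=n/2$. Let $\CC$ be a family of $m$ balanced sets of size $q+1$, any two of which have exactly one vertex in common, where $1\leq m<n/2$.

Then $\Gamma(\CC,f)$ is connected, each vertex $x$ has valency $\frac n2-s_x$, and there are exactly four Laplacian eigenvalues. The Laplacian spectrum is
$$\Bigl\{0^1,\ \bigl(\tfrac n2-q\bigr)^{m},\ \bigl(\tfrac n2\bigr)^{n-m-2},\ (n-m)^1\Bigr\}.$$
\end{thm}

\begin{proof}
Since $V$ and all members of $\CC$ are balanced, we have $\one^{\top}f=0$ and $Y^{\top}f=0$, so that $Mf=0$. Lemma \ref{lem:switch} now gives $d=\frac n2\one-s$. Hence $D=\frac n2I-S$, and
\begin{equation}\label{eq:L}
L=\tfrac n2I-(A+S)=\tfrac n2I-\tfrac12J-FMF.
\end{equation}

To find the spectrum of $M$, we apply Lemma \ref{lem:sets} with $\kappa=q$. We will twice use that $(q+1)^2=n+2q$.

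First, $s$ is not constant. Indeed, if $s=c\one$, then Lemma \ref{lem:sets}(ii) gives $cn=m(q+1)$ and $c(q+1)=q+m$. Thus $m(q+1)^2=n(q+m)$, which reduces to $m=n/2$, contrary to our assumption.

The space $U=\langle\one,s\rangle$ therefore has dimension $2$. It is invariant under $M$, because
$$M\one=-\tfrac n2\one+(q+1)s \qquad\text{and}\qquad Ms=-\tfrac12m(q+1)\one+(q+m)s.$$
The restriction of $M$ to $U$ has trace $q+m-\frac n2$ and determinant
$$\tfrac12m(q+1)^2-\tfrac n2(q+m)=q\bigl(m-\tfrac n2\bigr).$$
So its eigenvalues are $q$ and $m-\frac n2$.

On $U^{\perp}$, the matrix $M$ acts as $G$. If $v\in s^{\perp}$ and $Gv=qv$, then
$$q\,\one^{\top}v=\one^{\top}Gv=(q+1)s^{\top}v=0,$$
and so $v\in U^{\perp}$. By Lemma \ref{lem:sets}(iii), the restriction of $M$ to $U^{\perp}$ thus has spectrum $\{q^{m-1},0^{n-m-1}\}$. We conclude that $M$, and hence also the similar matrix $FMF$, has spectrum
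$$\Bigl\{q^m,\ \bigl(m-\tfrac n2\bigr)^1,\ 0^{n-m-1}\Bigr\}.$$

Now $FMF\one=FMf=0$, so one of the zero eigenvalues of $FMF$ belongs to $\one$. By \eqref{eq:L}, the Laplacian acts as $\frac n2I-FMF$ on $\one^{\perp}$, and we obtain the stated spectrum. Finally,
$$0<\tfrac12(q-1)^2=\tfrac n2-q<\tfrac n2<n-m \qquad\text{and}\qquad n-m-2>\tfrac n2-2>0.$$
Thus there are exactly four eigenvalues, and $0$ is simple, so that the graph is connected.
\end{proof}

The example of Section \ref{sec:example} is the case $q=5$ and $m=3$. In the excluded case $m=n/2$, the dual of $\CC$ is a Steiner system $S(2,\frac{q+1}2,\frac{q^2+1}2)$. The collinearity graph of $\CC$ is then strongly regular, as the block graph of this system, see \cite{GS}. Theorem \ref{thm:tool} can be viewed as an irregular version of this classical situation.

\section{Constructions}\label{sec:constructions}

Lines in a projective plane of order $q$ have the size and the intersections that Theorem \ref{thm:tool} asks for. However, the plane has $q$ points too many, and we also need signs that make the lines balanced. A parabola provides both.

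\subsection{Lines that miss a parabola}
Let $q$ be an odd prime power, let $N$ be the set of the $(q-1)/2$ nonsquares of $GF(q)$, and fix a subset $T$ of $GF(q)$ of size $(q+1)/2$. The set $V$ consists of three kinds of vertices:
\begin{enumerate}[(a)]
\item the $q^2-q$ pairs $(x,y)\in GF(q)^2$ with $y\neq x^2$, with sign $\eta(x^2-y)$;
\item a vertex $p_a$ for each $a\in T$, with sign $1$;
\item $(q+1)/2$ further vertices, with sign $-1$.
\end{enumerate}
The signs define $f$. There are $q^2+1$ vertices in total. For each $x$, the signs of the pairs $(x,y)$ sum to zero, and the signs in (b) and (c) cancel. Hence $|V_+|=|V_-|$.

For $a\in T$ and $c\in N$, let
$$C_{a,c}=\{(x,\,2ax-a^2+c):x\in GF(q)\}\cup\{p_a\}.$$
This is an affine line with slope $2a$, extended by $p_a$ as its point at infinity.

\begin{lem}\label{lem:lines}
The sets $C_{a,c}$ are balanced subsets of $V$ of size $q+1$, and any two of them have exactly one vertex in common.
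\end{lem}

\begin{proof}
If $y=2ax-a^2+c$, then $x^2-y=(x-a)^2-c$. This is nonzero because $c$ is a nonsquare, so $C_{a,c}$ is a subset of $V$. By Lemma \ref{lem:char}, the signs of its $q$ affine points sum to $-1$. As $p_a$ has sign $1$, the set is balanced.

If $a\neq a'$, then the affine lines in $C_{a,c}$ and $C_{a',c'}$ have different slopes, so they meet in one point, while $p_a\neq p_{a'}$. If $a=a'$ and $c\neq c'$, then the affine lines are disjoint, and the two sets share only $p_a$.
\end{proof}

\subsection{Choosing the valencies}
There are $(q^2-1)/4$ sets $C_{a,c}$, which is less than $(q^2+1)/2$. So Theorem \ref{thm:tool} applies to every nonempty family of them, and we are free to choose how many sets pass through each of the vertices $p_a$.

\begin{thm}\label{thm:main}
Let $t\geq2$, and let $q$ be an odd prime power with $q\geq2t-1$. Then there is a connected graph on $q^2+1$ vertices with exactly four Laplacian eigenvalues and exactly $t$ valencies. With $m=\binom t2$, its Laplacian spectrum is
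$$\Bigl\{0^1,\ \Bigl(\tfrac{(q-1)^2}2\Bigr)^{m},\ \Bigl(\tfrac{q^2+1}2\Bigr)^{q^2-1-m},\ (q^2+1-m)^1\Bigr\}.$$
\end{thm}

\begin{proof}
Because $t-1\leq(q-1)/2$, we can choose distinct $a_1,\dots,a_{t-1}\in T$ and distinct $c_1,\dots,c_{t-1}\in N$. Let
$$\CC=\{C_{a_i,c_j}:1\leq j\leq i\leq t-1\}.$$
This family has $m$ members. By Lemma \ref{lem:lines} and Theorem \ref{thm:tool}, the graph $\Gamma(\CC,f)$ is connected and has the stated spectrum, and its number of valencies is the number of distinct entries of $s$.

The vertex $p_{a_i}$ lies in exactly $i$ members of $\CC$. The other vertices of kind (b), and those of kind (c), lie in none. A vertex of kind (a) lies on at most one line of each slope, and hence in at most $t-1$ members. So the entries of $s$ are precisely $0,1,\dots,t-1$.
\end{proof}

Note that all Laplacian eigenvalues of these graphs are integers. For $t\geq3$ exactly two of them are multiple, one more than in the case that was characterized in \cite{MT}.

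\section{An upper bound}\label{sec:bound}

For $t=(q+1)/2$, the graph of Theorem \ref{thm:main} has more than $\frac12\sqrt n$ valencies, where $n$ is its number of vertices. We next show that no fixed number of Laplacian eigenvalues does essentially better. The proof uses the familiar fact that an approximate eigenvector of a symmetric matrix locates an eigenvalue.

\begin{thm}\label{thm:bound}
A connected graph with $n$ vertices and $k\geq3$ Laplacian eigenvalues has at most $(k-2)\sqrt n+k-1$ valencies.
\end{thm}

\begin{proof}
Let $\mu_1<\dots<\mu_{k-1}$ be the nonzero Laplacian eigenvalues. These are the eigenvalues of $L$ on $\one^{\perp}$. Consider a vertex $x$ with valency $\delta$ and characteristic vector $e_x$, and let $u=e_x-\frac1n\one$. Then $u\in\one^{\perp}$ and $Lu=Le_x$, so
$$\|u\|^2=\frac{n-1}n,\qquad u^{\top}Lu=\delta,\qquad \|Lu\|^2=\delta^2+\delta.$$
The Rayleigh quotient of $u$ is $\theta=n\delta/(n-1)$, and therefore $\mu_1\leq\theta\leq\mu_{k-1}$. Moreover,
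$$\|(L-\theta I)u\|^2=\delta^2+\delta-\frac{n\delta^2}{n-1}=\frac{\delta(n-1-\delta)}{n-1}\leq\frac{n-1}4=\frac n4\|u\|^2.$$
By expanding $u$ in eigenvectors of $L$, we see that $|\theta-\mu_i|\leq\frac12\sqrt n$ for some $i$.

Thus $\theta$ lies in one of the two intervals $[\mu_1,\mu_1+\frac12\sqrt n]$ and $[\mu_{k-1}-\frac12\sqrt n,\mu_{k-1}]$, or in one of the $k-3$ intervals $[\mu_i-\frac12\sqrt n,\mu_i+\frac12\sqrt n]$ with $2\leq i\leq k-2$. These $k-1$ intervals do not depend on $x$, and their lengths sum to $(k-2)\sqrt n$. The values of $\theta$ for different valencies differ by more than $1$, so an interval of length $\ell$ contains at most $\ell+1$ of them. The bound follows.
\end{proof}

Let $\nu_k(n)$ be the largest number of valencies of a connected graph with at most $n$ vertices and at most $k$ Laplacian eigenvalues. We now know its order of magnitude for every fixed $k$.

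\begin{thm}\label{thm:order}
If $k\leq3$, then $\nu_k(n)\leq2$. If $k\geq4$, then
$$\bigl(\tfrac12-o(1)\bigr)\sqrt n\ \leq\ \nu_k(n)\ \leq\ (k-2)\sqrt n+k-1 \qquad (n\to\infty).$$
\end{thm}

\begin{proof}
The first statement is Proposition \ref{prop:three}, and the upper bound follows from this and Theorem \ref{thm:bound}. For the lower bound, let $q$ be the largest prime with $q^2+1\leq n$. Then $q=(1-o(1))\sqrt n$ by the prime number theorem, and we apply Theorem \ref{thm:main} with $t=(q+1)/2$.
\end{proof}

\section{Other Laplacians}\label{sec:other}

The question in \cite{DKX} can also be asked for the two common variants of the Laplacian. The answer is again negative, although our examples have one more eigenvalue.

\subsection{The signless Laplacian}
For $Q=D+A$ we want the valency of $x$ to increase with $s_x$, instead of decrease. This can be arranged by making the sets slightly unbalanced.

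\begin{prop}\label{prop:signless}
For every prime power $q\geq3$, there is a connected graph on $q^3-q+4$ vertices with at most five signless Laplacian eigenvalues and exactly $q+1$ valencies.
\end{prop}

\begin{proof}
Let $p_0,\dots,p_q$ be the points of a line $\ell$ in $PG(2,q)$. For each $i$, choose $i$ lines through $p_i$, different from $\ell$. This gives $m=q(q+1)/2$ lines, and $m\geq q+3$. Extend each of them by $q-1$ new vertices of its own, and let $\CC$ be the resulting family. It satisfies the assumptions of Lemma \ref{lem:sets} with $\kappa=2q-1$.

Let $V_-$ be the set of the $m(q-1)$ new vertices. Let $V_+$ consist of the points of the plane and as many further vertices as are needed to have $|V_+|=|V_-|+4$. This is possible because $m(q-1)+4\geq(q+1)^2$. Then $n=2m(q-1)+4=q^3-q+4$.

The point $p_i$ lies in $i$ members of $\CC$, a point off $\ell$ lies in at most $q$, a vertex of $V_-$ lies in one, and the further vertices lie in none. So the entries of $s$ are precisely $0,1,\dots,q$. In $\Gamma(\CC,f)$, the point $p_0$ is adjacent to all of $V_-$. Every vertex of $V_+$ misses some member of $\CC$, and hence has a neighbor in $V_-$. Thus the graph is connected.

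We have $Y^{\top}f=2\cdot\one$ and $\one^{\top}f=4$, so that $Gf=2s$ and $Mf=2(s-\one)$. Since $s-\one$ vanishes on $V_-$, we also have $F(s-\one)=s-\one$. Lemma \ref{lem:switch} now gives $d=(\frac n2-2)\one+s$. So there are exactly $q+1$ valencies, and
$$Q=\bigl(\tfrac n2-2\bigr)I+A+S=\bigl(\tfrac n2-2\bigr)I+F\bigl(G-\tfrac12J+\tfrac12ff^{\top}\bigr)F.$$
By Lemma \ref{lem:sets}(ii) and $Gf=2s$, the space $W=\langle\one,f,s\rangle$ is invariant under the symmetric matrix $G-\frac12J+\frac12ff^{\top}$. This matrix has at most three eigenvalues on $W$. On $W^{\perp}$ it acts as $G$, so its eigenvalues there are among $0$ and $\kappa$, by Lemma \ref{lem:sets}(iii).
\end{proof}

\subsection{The normalized Laplacian}
Here five eigenvalues are easy to achieve. Let $X_1,\dots,X_t$, with $t\geq2$, be sets of different sizes, all at least $2$. Consider the incidence graph of the points of $X=X_1\times\dots\times X_t$ and the sets $\{x\in X:x_j=c\}$, for $1\leq j\leq t$ and $c\in X_j$. This graph is connected and bipartite, and it has at least $t$ valencies.

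On the functions on $X$, the matrix $(D^{-1}A)^2$ acts as $\frac1t(E_1+\dots+E_t)$, where $E_j$ is the orthogonal projection onto the functions that depend only on $x_j$. Each $E_j$ is the sum of the projection onto the constants and a projection $E_j'$, and $E_i'E_j'=0$ for $i\neq j$. Hence the eigenvalues of $D^{-1}A$ are among $0$, $\pm1/\sqrt t$, and $\pm1$.

We do not know whether five can be replaced by four for the signless or the normalized Laplacian. For the Laplacian itself, it would be interesting to find the best constant in Theorem \ref{thm:order}; for $k=4$ our results place it between $\frac12$ and $2$. Our constructions do not address De Caen's original question on three adjacency eigenvalues, which as far as we know is still open. Recent constructions of graphs with three adjacency eigenvalues can be found in \cite{GY}.

\end{document}
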